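\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}\newcommand{\tL}{\widetilde\Lambda}\newcommand{\wh}{\widehat}
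\newcommand{\reg}{\mathrm{reg}}\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Sol}{Sol}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}\ }

\title{A microlocal description of monodromic mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vector space of dimension at least four. Fix a characteristic variety which, away from $V\times0$ and $0\times V^*$, is smooth in codimension two. We show that the monodromic mixed Hodge modules on $V$ with this characteristic variety, modulo constant and punctual ones, are equivalent to admissible variations of mixed Hodge structure on it twisted by half-forms. No gluing data are needed, and every such variation occurs. We also recover the Hodge filtration from its microlocalization, with no condition on the singularities. As an application, we attach to each theta characteristic on the smooth conormal variety of a hypersurface in $\PP^n$, $n\ge3$, a pure Hodge module with Picard--Lefschetz monodromy, and we compute its Hodge numbers.
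\end{abstract}
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space with coordinates $x_0,\dots,x_n$, $D$ its Weyl algebra and $E=\sum x_i\partial_i$. A mixed Hodge module $\cM=(M,F_\bullet M,K,W_\bullet K)$ on $V$ is \emph{monodromic} if $M$ is the direct sum of the generalized eigenspaces $M^\beta$ of $E$. We use left $D$-modules. Mixed Hodge modules are algebraic, graded polarizable and defined over $\QQ$.

For $n=0$, and over any base, T.~Saito \cite{TS22} proved two theorems. The Hodge filtration of $\cM$ is determined by those of its nearby and vanishing cycles. Moreover, these cycles and the maps between them give an equivalence with a category of gluing data. The decomposition $F_pM=\bigoplus F_pM^\beta$ and the Fourier--Laplace transformation were later treated for all $n$ by Chen--Dirks \cite{CD} and T.~Saito \cite{TS24}; see also \cite{RW}. The classification has remained a result in rank one, including its recent refinement \cite{TS26}. Indeed, the case $n=1$ already contains all variations of Hodge structure on punctured projective lines. These have accessory parameters which the vanishing cycles do not see. We show that the picture becomes simple again for $n\ge3$.

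Set $\Omega=(V\setminus0)\times(V^*\setminus0)\subset T^*V$. It is a $(\CC^*)^2$-torsor over $\PP(V)\times\PP(V^*)$. A \emph{Legendrian} is a finite union $\La\subset\PP(V)\times\PP(V^*)$ of conormal varieties of proper irreducible subvarieties of $\PP(V)$. It has dimension $n-1$, and we write $\tL\subset\Omega$ for its preimage. Let $\MHM_\La(V)$ be the category of mixed Hodge modules with $\mathrm{Ch}(M)\cap\Omega\subset\tL$. Its objects are monodromic, and every monodromic object lies in one of these categories. Objects of $\MHM_\emptyset(V)$ are called \emph{trivial}; they are sums of constant modules and modules supported at $0$. Modulo trivial objects, any $\cM$ can be replaced by a \emph{saturated} one (Definition~\ref{sat}).

The graded module $\gr^FM$ defines coherent sheaves $\cG_{p,\beta}$ supported on $\La$. Our first result holds for every $\La$.

\begin{thm}[see Theorem~\ref{window}]\label{A}
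Let $n\ge2$ and let $\cM$ be monodromic and saturated. Then
\[\gr^F_pM^\beta=H^0(\cG_{p,\beta})\qquad(p\in\ZZ,\ -n-1\le\beta\le0).\]
The generic Hodge numbers of $\cM$ are $n$-th finite differences of the numbers $h^0(\cG_{p,\beta})$.
\end{thm}

The vanishing cycles of $\cM$ form an admissible variation of mixed Hodge structure $\Phi(\cM)$ on a dense open subset $\La^\circ\subset\tL$. It is \emph{twisted}: around each divisor of $\tL_\reg\setminus\La^\circ$ its monodromy is a prescribed sign (Definition~\ref{twisted}). Consider the condition
\begin{equation}\label{star}
n\ge3,\ \text{and $\Sing\La$ has codimension at least three in $\La$.}\tag{$\star$}
\end{equation}
The main result is the following.

\begin{thm}[see Theorem~\ref{main}]\label{B}
Under \eqref{star}, the functor $\Phi$ induces an equivalence
\[\MHM_\La(V)/\MHM_\emptyset(V)\simeq
\left\{\begin{array}{c}\text{twisted admissible variations of}\\ \text{mixed Hodge structure on $\La^\circ$}\end{array}\right\}.\]
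\end{thm}

Thus vanishing cycles can be prescribed freely, and they produce a variation of mixed Hodge structure on the complement of the singular locus. Not even its rank is part of the data. The theorem fails for $n=2$ (Remark~\ref{zariski}).

The case of rank one gives variations with a prescribed discriminant. We write $(a,b)$ for the twist by $\cO(a,b)$.

\begin{thm}[see Theorem~\ref{PL}]\label{C}
Let $B\subset\PP^n$, $n\ge3$, be an irreducible hypersurface with smooth conormal variety $\La$. Each line bundle $\Theta$ with $\Theta^2\simeq\omega_\La(n+1,0)$ determines an irreducible polarized variation of $\QQ$-Hodge structure $\LL$ of weight $0$ on $\PP^n\setminus B$ whose meridians are reflections, and
\[\operatorname{rank}\gr_F^a\LL+\dim\gr_F^a\mathrm{IH}^1(\PP^n,\LL)=\sum_{j=0}^n(-1)^j\binom nj\,h^0\big(\Theta(-a-j,-a)\big).\]
Suppose that a general plane section of $B$ has only nodes and ordinary cusps. Then $\LL$ is defined over $\ZZ$, and its monodromy group is finite if and only if $H^0(\Theta(-2,-1))=0$.
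\end{thm}

There is a parallel statement in weight one, with transvections.

We indicate where the methods come from. Kashiwara classified regular holonomic microdifferential modules on a smooth Lagrangian \cite{Ka86,DS}, and Kashiwara--Vilonen \cite{KV} showed that such modules extend across codimension three. In Section~2 we pass from them to $D$-modules by taking global sections, a device familiar from the quantization of nilpotent orbits (see for example \cite{LY}). The range of $\beta$ in Theorem~\ref{A} is a grade restriction window of the kind used in invariant theory. To construct Hodge structures we adapt Simpson's argument for rigid local systems \cite{Si92}. Our local systems need not be rigid; full faithfulness of $\Phi$ takes the place of rigidity.

Theorem~\ref{B} belongs to the microlocal Hodge theory proposed by Kuwagaki and T.~Saito \cite{KuS}. We do not treat Legendrians that are singular in codimension one or two, where gluing data and relations reappear. We also do not know whether the variations in Theorem~\ref{C} are always of geometric origin.

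\section{Monodromic $D$-modules and their microlocalizations}

This section involves no Hodge theory. It prepares the statements on perverse sheaves needed in Section~4.

\subsection{Twisted local systems}

Let $k=\QQ$ or $\CC$, and $n\ge1$. Let $\Perv_\La(k)$ be the category of algebraically constructible perverse sheaves $K$ on $V$ with $\mathrm{SS}(K)\cap\Omega\subset\tL$. The corresponding regular holonomic $D$-modules are monodromic \cite[Proposition~7.12]{Br}. The simple objects of $\Perv_\emptyset(k)$ are $k_V[n+1]$ and $k_0$, and all $\Ext^1$ groups among them vanish. So $\Perv_\emptyset(k)$ is semisimple. We call its objects trivial.

\begin{defi}\label{sat}
A perverse sheaf $K$ is \emph{saturated} if $\Hom(T,K)=\Ext^1(T,K)=0$ for all trivial $T$. A mixed Hodge module is saturated if its perverse sheaf is.
\end{defi}

Any $K$ has a morphism to a saturated object $K^s$ with trivial kernel and cokernel: divide by the largest trivial subobject, then take the universal extension by $k_V[n+1]$ and $k_0$. Dually, the kernel of the map from $K$ to its largest trivial quotient has no nonzero trivial quotient.

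Fix a dense Zariski open subset $\La^\circ\subset\tL_\reg$, stable under $(\CC^*)^2$, each component of which is open in the conormal bundle $T_Z^*V$ of a smooth cone $Z\subset V\setminus0$. Fix a volume form on $V$. Then the canonical bundle of $T_Z^*V$ is the pullback of $(\det N_Z)^2$, where $N_Z$ is the normal bundle.

\begin{defi}\label{twisted}
Let $\omega$ be a nowhere vanishing holomorphic top form on an analytic open subset $U\subset\tL_\reg$. Its square roots in $\det N_Z$ define a rank one local system $\epsilon(\omega)$ on $U\cap\La^\circ$ with monodromy $\pm1$. A local system $L$ on $\La^\circ$ is \emph{twisted} if $L\otimes\epsilon(\omega)$ extends to $U$ for all $(U,\omega)$.
\end{defi}

Twisted local systems form an abelian category $\mathrm{Loc}^\tw(k)$, closed under subquotients. For $K\in\Perv_\La(k)$, Sato's microlocalization $\mu_Z(K)$ restricts on $\La^\circ$ to a shifted local system, which we denote by $\Phi(K)$. The functor $\Phi$ is exact, and $\Phi(K)=0$ if and only if $K$ is trivial. When $Z$ is open in a reduced hypersurface $f=0$, the corresponding component of $\La^\circ$ is $Z\times\CC^*$ after shrinking $Z$. There $\Phi(K)$ amounts to $\phi_fK|_Z$ with its monodromy. For these facts see \cite[\S\S6.6, 8.6, 10.3]{KS}.

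Let $Y=(V\setminus0)\times\PP(V^*)$ be the projective cotangent bundle of $V\setminus0$, and $\rho\colon Y\to\PP(V)\times\PP(V^*)$ the projection. Set $Y'=Y\setminus\rho^{-1}(\Sing\La)$ and $\La'=\rho^{-1}(\La_\reg)$. Let $\cE$ be the sheaf of microdifferential operators on $Y'$, filtered by the order $\cE(p)$. Let $\cI\subset\cE(1)$ consist of the operators whose symbol of order one vanishes on $\tL$. A hat denotes formal completion.

\begin{fact}\label{micro}
Consider regular holonomic $\cE$-modules $\cN$ on $Y'$ supported in $\La'$.
\begin{enumerate}
\item[\rm(a)] $\cN$ has a global $\cE(0)$-lattice stable under $\cI$ \cite[Theorem~5.1.6]{KK}.
\item[\rm(b)] The functor $\cN\mapsto\wh\cN$ is fully faithful \cite[Theorem~6.1.3]{KK}.
\item[\rm(c)] Taking holomorphic microfunction solutions on $\La^\circ$ is an anti-equivalence from these modules to $\mathrm{Loc}^\tw(\CC)$. If $\cN=\cE\otimes M$ for a holonomic $D$-module $M$, it sends $\cN$ to $\Phi(\Sol M)$, where $\Sol M$ is the perverse sheaf of solutions \cite[\S10]{Ka86}; see also \cite{DS} and \cite[Chapter~XI]{KS}.
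\end{enumerate}
\end{fact}

Regularity can be tested after completion. Indeed, it means that for a local lattice $\cN_0$ the increasing sequence $\cI^j\cN_0$ is locally stationary, and $\wh\cE(0)$ is faithfully flat over $\cE(0)$ \cite{SKK}.

\subsection{Global sections}

Assume \eqref{star} for the rest of this section. Let $R\subset\CC[x,\xi]$ be the ring spanned by the polynomials of bidegree $(p,p)$, $p\ge0$. It is the graded ring of the centralizer $D^0$ of $E$ in $D$, and $\operatorname{Proj}R=\PP(V)\times\PP(V^*)$.

\begin{lem}\label{finite}
Let $\cG$ be a holomorphic vector bundle on $\La_\reg$, and set $H^i_*=\bigoplus_{p\in\ZZ}H^i(\La_\reg,\cG(p,p))$. Then $H^0_*$ and $H^1_*$ are finitely generated $R$-modules. The sheaf of $H^0_*$ restricts to $\cG$ on a dense open subset of $\La$, and $H^1_*$ has Krull dimension less than $n$.
\end{lem}

\begin{proof}
Choose a finite morphism $\pi\colon\La\to\PP^{n-1}$ with $\pi^*\cO(1)=\cO(1,1)$. Let $A$ be the homogeneous coordinate ring of $\PP^{n-1}$ and $U=\PP^{n-1}\setminus\pi(\Sing\La)$. Removing an analytic subset of codimension at least three from a manifold does not change $H^0$ or $H^1$ of a vector bundle \cite{Sc}. So we may replace $\cG$ by the vector bundle $\cF=\pi_*\cG$ on $U$. For the same reason, and because $n-1\ge2$, we have $H^0(U,\cO(p))=A_p$ and $H^1(U,\cO(p))=0$.

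A vector bundle extends coherently across codimension three \cite[Theorem~5]{Siu}. By GAGA, $\cF^\vee$ therefore comes from a finitely generated graded $A$-module $Q$. The dual of a free resolution of $Q$ is a right resolution of $\cF$ on $U$ by sums of line bundles $\cO(p)$. Hence $H^i_*=\Ext_A^i(Q,A)$ for $i=0,1$, which gives all the assertions.
\end{proof}

Let $\cN$ be as in Fact~\ref{micro}. Let $\Gamma^\beta$ be the generalized $\beta$-eigenspace of $E$ in $\Gamma(Y',\wh\cN)$. Then $\Gamma=\bigoplus_{\beta\in\CC}\Gamma^\beta$ is a $D$-module.

\begin{prop}\label{global}
Some finitely generated $D$-submodule $M\subset\Gamma$ generates $\wh\cN$. Every such $M$ is holonomic, satisfies $\mathrm{Ch}(M)\cap\Omega\subset\tL$, and $\wh\cE\otimes M\to\wh\cN$ is an isomorphism.
\end{prop}

\begin{proof}
Choose a lattice $F_0$ as in Fact~\ref{micro}(a) and set $F_p=\cE(p)F_0$.

\step1 The sheaf $F_p/F_{p-1}$ is coherent on $\La'$. An element of $\cI$ acts on it as a first order operator whose symbol is a Hamiltonian vector field. These fields span the tangent bundle of $\La'$, so the sheaf is locally free. The operator $E\in\cI$ defines a connection along the fibres $\CC^*$ of $\rho$. Its monodromy commutes with the elements of $\cI$ whose total symbol has bidegree $(1,1)$, since these commute with $E$. Their Hamiltonian fields still span the tangent bundle. Hence the eigenvalues of the monodromy are locally constant on $\La'$.

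Over a small ball in $\La_\reg$ with coordinate $u$ we can therefore write $E=s\partial_s+C(u)$, where $s$ is a fibre coordinate and $C(u)$ is a holomorphic matrix with constant eigenvalues. Expand sections in Laurent series in $s$. For each $\beta$, we find that $\rho_*(F_p/F_{p-1})$ is the direct sum of a vector bundle $\cG_p^\beta$, on which $E-\beta$ is nilpotent, and a sheaf on which $E-\beta$ is bijective. Moreover,
\begin{equation}\label{descent}
\cG_p^\beta=\cG_0^\beta(p,p),\qquad F_p/F_{p-1}=\bigoplus_\beta\rho^*\cG_p^\beta,
\end{equation}
where $\beta$ runs through representatives of $\CC/\ZZ$.

\step2 Since $\rho$ is a Stein map, $\rho_*$ is exact on the sheaves $F_p/F_{p'}$. A decomposition into a nilpotent and a bijective part is inherited by extensions. So the generalized $\beta$-eigensheaf $\cS_{p,p'}$ of $\rho_*(F_p/F_{p'})$ has a filtration with quotients $\cG_j^\beta$, $p'<j\le p$.

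By Lemma~\ref{finite}, $H^0(\cG_j^\beta)=H^1(\cG_j^\beta)=0$ for $j\ll0$. Thus $H^0(\cS_{p,p'})$ is independent of $p'\ll0$. As $\wh F_p=\varprojlim F_p/F_{p'}$, this space equals $F_p\Gamma^\beta:=\Gamma^\beta\cap\Gamma(Y',\wh F_p)$. These spaces exhaust $\Gamma^\beta$: the graded pieces of $\wh\cN$ are locally free, so the order of a section is locally constant on $\La'$. We obtain
\begin{equation}\label{count}
\gr^F\Gamma^\beta\subset\bigoplus_pH^0(\cG_p^\beta),\qquad
\dim F_p\Gamma^\beta\ge\sum_{j\le p}\big(h^0(\cG_j^\beta)-h^1(\cG_j^\beta)\big).
\end{equation}
By Lemma~\ref{finite}, the cokernel of this inclusion of $R$-modules has Krull dimension less than $n$. By \eqref{descent} and Nakayama's lemma, finitely many elements of $\Gamma$ generate $\wh\cN$ at a point of each component of $\La'$. The support of a coherent $\wh\cE$-module is involutive, so they generate it everywhere.

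\step3 Let $M\subset\Gamma$ be finitely generated, and choose a good filtration $G$ of $M$ by graded subspaces. On the $D^0$-module $M^\beta$, both $G$ and $F$ are good filtrations, the latter by \eqref{count} and Lemma~\ref{finite}. So $\gr^GM^\beta$ and $\gr^FM^\beta$ have the same support and multiplicities on $\operatorname{Proj}R$. The support lies in $\La$, and the multiplicities are at most the rank of $\cG_0^\beta$.

On $\Omega$, the sheaf $\gr^GM$ is the pullback of the sum of these sheaves over $\beta\in\CC/\ZZ$. Hence $\mathrm{Ch}(M)\cap\Omega\subset\tL$, and the multiplicities of $M$ are at most those of $\cN$. The complement of $\Omega$ is Lagrangian, so $M$ is holonomic. If $\wh\cE\otimes M\to\wh\cN$ is surjective, its kernel is holonomic of multiplicity zero, and so it vanishes.
\end{proof}

\subsection{Monodromic perverse sheaves}

\begin{prop}\label{betti}
For $k=\QQ$ or $\CC$, the functor $\Phi\colon\Perv_\La(k)/\Perv_\emptyset(k)\to\mathrm{Loc}^\tw(k)$ is an equivalence. If $K$ is saturated, then
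\begin{equation}\label{hom}\Hom(K',K)=\Hom(\Phi K',\Phi K).\end{equation}
If in addition $K'$ has no nonzero trivial quotient, then
\begin{equation}\label{ext}\Ext^1(K',K)=\Ext^1_{\mathrm{Loc}^\tw}(\Phi K',\Phi K).\end{equation}
\end{prop}

\begin{proof}
The functor is faithful, because $\Phi$ is exact with kernel $\Perv_\emptyset(k)$.

Let $k=\CC$. A twisted local system $L$ corresponds to a module $\cN$ by Fact~\ref{micro}(c). Take $M$ as in Proposition~\ref{global}. Then $\cE\otimes M$ is regular, since its completion is, and $\cE\otimes M\simeq\cN$ by Fact~\ref{micro}(b). Thus $\Phi(\Sol M)\simeq L$.

For fullness, let $M_1,M_2$ be the regular holonomic modules of two objects, and let $\varphi\colon\cE\otimes M_1\to\cN:=\cE\otimes M_2$ be a morphism. Let $M\subset\Gamma$ be the sum of the images of $M_1$ and $M_2$. By Proposition~\ref{global}, the map $M_2\to M$ becomes an isomorphism after microlocalization. Applying $\Sol$ to $M_1\to M\leftarrow M_2$ gives a morphism in the quotient category which induces $\varphi$.

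Now \eqref{hom} is a standard property of Serre quotients, and it implies injectivity in \eqref{ext}. For surjectivity, write an extension as $\Phi(C)$ with $C$ saturated. By \eqref{hom} it comes from maps $K\to C\to K'^s$. Since $K$ and $C$ are saturated, $K$ is the kernel of the second map. The fibre product of $C$ and $K'$ over $K'^s$ maps to $K'$ with trivial cokernel, hence surjectively. It is the required extension.

Let $k=\QQ$. The groups $\Hom$ and $\Ext^1$ commute with extension of scalars, so \eqref{hom} and \eqref{ext} follow from the complex case. Thus the functor is fully faithful and its image is closed under extensions. Let $L$ be irreducible, and choose a simple complex perverse sheaf $K_1$ such that $\Phi(K_1)$ is a nonzero summand of $L_\CC$. By the complex case, $K_1$ has finitely many conjugates under $\mathrm{Aut}(\CC)$. So its generic local system has algebraic traces, and is defined over a number field. Restriction of scalars gives a semisimple $K\in\Perv_\La(\QQ)$ such that $L$ is a summand of $\Phi(K)$. By full faithfulness, $L$ is in the image.
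\end{proof}

\section{The Hodge filtration and its microlocalization}

Here $n\ge2$ and $\La$ is arbitrary. Let $\cM$ be a monodromic mixed Hodge module on $V$. We use the following results.

\begin{fact}\label{CD}
\begin{enumerate}
\item[\rm(a)] $F_pM=\bigoplus_\beta F_pM^\beta$ \cite[Theorem~1.5]{CD}, \cite{TS22,TS24}.
\item[\rm(b)] The Koszul complex $M^\beta\to(M^{\beta+1})^{n+1}\to\cdots$ of the $x_i$ is filtered acyclic for $\beta>-n-1$ and strict for $\beta=-n-1$. The Koszul complex $M^\beta\to(M^{\beta-1})^{n+1}\to\cdots$ of the $\partial_i$, filtered as a de Rham complex, is filtered acyclic for $\beta<0$ and strict for $\beta=0$ \cite[Theorems~1.1, 1.2]{CD}.
\item[\rm(c)] $G=\gr^FM$ is a Cohen--Macaulay $\CC[x,\xi]$-module of dimension $n+1$ \cite[Lemme~5.1.13]{MS88}.
\end{enumerate}
\end{fact}

The module $G$ is graded by $(p,\beta)$, with $x_i$ of degree $(0,1)$ and $\xi_i$ of degree $(1,-1)$. Its local sections of degree $(p,\beta)$ over $\Omega$ form a coherent sheaf $\cG_{p,\beta}$ on $\PP(V)\times\PP(V^*)$. We have
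\begin{equation}\label{twist}\cG_{p,\beta}(a,b)=\cG_{p+b,\,\beta+a-b}.\end{equation}
These sheaves depend only on the class of $\cM$ modulo trivial objects.

\begin{thm}\label{window}
\begin{enumerate}
\item[\rm(i)] For $-n-1<\beta<0$, we have $\gr_p^FM^\beta=H^0(\cG_{p,\beta})$ and $H^i(\cG_{p,\beta})=0$ for $0<i<n-1$. If $\cM$ is saturated, the first equality also holds for $\beta=0$ and $\beta=-n-1$.
\item[\rm(ii)] If $\cM$ is saturated, the generic rank of $\gr_p^FM$ on $V$ is
\[\sum_{\alpha\in(-1,0]}\ \sum_{j=0}^n(-1)^j\binom nj\,h^0(\cG_{p,\alpha-j}).\]
\end{enumerate}
\end{thm}

\begin{proof}
We have $H^i_{(x)}(G)=\varinjlim_m\Ext^i_{\CC[x]}(\CC[x]/(x)^m,G)$, and $\CC[x]/(x)^m$ is an iterated extension of copies of $\CC$ in degrees $j\ge0$. In degree $\beta$, such a copy contributes the cohomology of the graded Koszul complex starting at $G^{\beta+j}$. By Fact~\ref{CD}(b), and the same argument for $\xi$, we get for all $i$
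\begin{equation}\label{loc}
H^i_{(x)}(G)^\beta=0\quad(\beta>-n-1),\qquad H^i_{(\xi)}(G)^\beta=0\quad(\beta<0).
\end{equation}
At the endpoints, the two Koszul complexes compute $\Ext^i(\CC_0,K_\CC)$ and $\Ext^i(\CC_V[n+1],K_\CC)$, and they are strict. So for saturated $\cM$ and $i\le1$, the vanishing \eqref{loc} extends to the endpoints.

The ideal $I=(x)\cap(\xi)$ defines the complement of $\Omega$. Consider the Mayer--Vietoris sequence
\[H^i_{(x)}(G)\oplus H^i_{(\xi)}(G)\to H^i_I(G)\to H^{i+1}_{(x,\xi)}(G).\]
The last term vanishes for $i\le n-1$ by Fact~\ref{CD}(c). In degree $(p,\beta)$, the groups $H^0_I$ and $H^1_I$ are the kernel and cokernel of $\gr_p^FM^\beta\to H^0(\cG_{p,\beta})$, and $H^{i+1}_I=H^i(\cG_{p,\beta})$ for $i>0$. This proves (i).

Fix $p$ and $\alpha$. By \eqref{loc}, the Hilbert function of the $\CC[x]$-module $\bigoplus_{\beta\in\alpha+\ZZ}\gr_p^FM^\beta$ agrees with its Hilbert polynomial for $\beta>-n-1$. The rank of the module is the $n$-th difference of this polynomial, so (ii) follows from (i).
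\end{proof}

\begin{rem}
By Fact~\ref{CD}(b), $F_pM^\beta=\sum x_iF_pM^{\beta-1}$ for $\beta>0$, and $F_pM^\beta=\sum\partial_iF_{p-1}M^{\beta+1}$ for $\beta<-n-1$. So the range in (i) determines the whole Hodge filtration. The Fourier--Laplace transform of $\cM$ has the same module $G$, with $x$ and $\xi$ exchanged and the grading reindexed \cite[Theorem~1.4]{CD}. Its generic Hodge numbers are therefore computed by the same sheaves.
\end{rem}

\section{A construction from vanishing cycles}

We assume \eqref{star}, except in Remark~\ref{zariski}.

\subsection{The equivalence of categories}

The functor $\mu_Z$ is the Verdier specialization along $Z$ followed by the Fourier--Sato transformation. Both lift to mixed Hodge modules, by \cite[2.30]{MS90} and \cite{CD,RW}. The lifts are exact and commute with tensoring by a mixed Hodge structure. Smooth mixed Hodge modules are the same as admissible graded polarizable variations \cite[Theorem~3.27]{MS90}. So $\Phi$ lifts to an exact functor from $\MHM_\La(V)$ to the category $\mathrm{VMHS}^\tw(\La^\circ)$ of such variations whose local system is twisted.

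\begin{thm}\label{main}
The functor $\Phi\colon\MHM_\La(V)/\MHM_\emptyset(V)\to\mathrm{VMHS}^\tw(\La^\circ)$ is an equivalence.
\end{thm}

The proof has two parts. In the pure case we show that rotating the Higgs field commutes with $\Phi$. By Proposition~\ref{betti}, a simple perverse sheaf is then fixed by the rotation as soon as its vanishing cycles are. In the mixed case we compare the mixed Hodge structures on $\Hom$ and $\Ext^1$.

\subsection{The pure case}

A local system is \emph{quasi-unipotent} if its pullback to every smooth curve has quasi-unipotent monodromy at the punctures. We say that it is \emph{of Hodge type} if it is quasi-unipotent and underlies a polarized complex variation of Hodge structure. Every irreducible complex subquotient of the local system of an admissible variation is of Hodge type \cite[Proposition~1.13]{De}.

We need the following part of the theory of Simpson, Sabbah and Mochizuki \cite{Si90,Sab,Mo07}. It is the tame case, with $\cA=0$, of \cite[Chapter~19]{Mo11}.

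\begin{fact}\label{twistor}
Let $\LL$ be an irreducible quasi-unipotent local system on a smooth locally closed subvariety of a smooth projective variety $X$.
\begin{enumerate}
\item[\rm(a)] $\LL$ comes from a tame harmonic bundle $(\mathcal H,\vartheta,h)$ whose Higgs field has nilpotent residues, and such an $h$ is unique up to a constant. For $|t|=1$, the triple $(\mathcal H,t\vartheta,h)$ is of the same kind. Its local system $\LL_t$ is irreducible.
\item[\rm(b)] Harmonic bundles of this kind correspond to the regular polarized pure twistor $D$-modules with strict support and real exponents. The intersection complexes $\mathrm{IC}(\LL_t)$ are the specializations of one such module on $X$ at the points of the unit circle.
\item[\rm(c)] The vanishing cycles of such a module along a local holomorphic function commute with these specializations, compatibly with the eigenvalue decomposition and the monodromy filtration. The graded pieces are sums of modules as in {\rm(b)}.
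\end{enumerate}
\end{fact}

As in \cite[Lemma~4.1]{Si92}, $\LL$ is of Hodge type if and only if $\LL_t\simeq\LL$ for all $t$. Indeed, by uniqueness of $h$ an isomorphism gives a parallel unitary automorphism of $\mathcal H$ carrying $\vartheta$ to $t\vartheta$. If $t$ has infinite order, its eigenbundles give a Hodge decomposition. Conversely, a Hodge decomposition gives such automorphisms.

\begin{prop}\label{pure}
Let $K\in\Perv_\La(\CC)$ be simple and nontrivial. If $L=\Phi(K)$ is of Hodge type, then $K$ is the intersection complex of a local system of Hodge type.
\end{prop}

\begin{proof}
By Proposition~\ref{betti}, $L$ is irreducible. It lives on one component of $\La^\circ$, which is open in some $T_Z^*V$. The support of $K$ is $\overline Z$ or $V$. In the first case $L$ is generically the pullback of the local system of $K$, and we restrict it along a rational section of $T_Z^*V\to Z$. In the second case $K$ is a nonconstant local system $\LL$ on $V\setminus\overline Z$, up to shift. Hence $\overline Z$ is a hypersurface $f=0$. The local system $L':=\phi_fK|_Z$ is irreducible and of Hodge type, and the monodromy of $\phi_f$ acts on it by a root of unity $c$.

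\step1 We show that $\LL$ is quasi-unipotent. Compactify $V$ to $X=\PP^{n+1}$. The eigenvalues of $\LL$ around $Z$ lie in $\{1,c\}$. A loop around the hyperplane at infinity is inverse to an orbit of the scaling action. The monodromy along these orbits is an automorphism of $K$, so it is a scalar. The functor $\Phi$ carries it to the monodromy of $L$ along the orbits $s\mapsto(sx,s^{-1}\xi)$. Hence it is a root of unity. By Kashiwara \cite{Ka81}, a local system on the complement of a hypersurface in a manifold is quasi-unipotent if it is so at the generic points of the hypersurface.

\step2 Let $K_t=\mathrm{IC}(\LL_t)|_V$. The microsupport of a perverse sheaf is determined by the supports of its vanishing cycles along local holomorphic functions $g$ \cite[Proposition~8.6.4]{KS}. By Fact~\ref{twistor}(c), the support of $\phi_gK_t$ is the union of the strict supports of the graded pieces of the twistor vanishing cycles. It does not depend on $t$. So $\mathrm{SS}(K_t)=\mathrm{SS}(K)$, and $K_t\in\Perv_\La(\CC)$.

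\step3 Apply Fact~\ref{twistor}(c) to $f$. Since $L'$ is irreducible, exactly one graded piece is nonzero at the generic point of $Z$, and it belongs to the eigenvalue $c$. It gives a harmonic bundle with local system $L'$, which is tame with nilpotent residues. At infinity this follows by using a local equation of $\overline Z$ in $X$: a change of equation only tensors the graded piece by a unitary local system of rank one.

By uniqueness, this is the harmonic bundle of $L'$ in Fact~\ref{twistor}(a). Therefore $\phi_fK_t|_Z\simeq L'_t\simeq L'$, again with monodromy $c$. This means that $\Phi(K_t)\simeq\Phi(K)$. Both perverse sheaves are simple and nontrivial, so $K_t\simeq K$ by Proposition~\ref{betti}. Thus $\LL$ is of Hodge type.
\end{proof}

\begin{lem}\label{rational}
Let $K\in\Perv_\La(\QQ)$ be simple and nontrivial. If all irreducible summands of $\Phi(K)_\CC$ are of Hodge type, then $K^{\oplus2}$ underlies a pure Hodge module.
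\end{lem}

\begin{proof}
We argue as in \cite[Theorem~5]{Si92}. Write $K=\mathrm{IC}(\LL)$. By Proposition~\ref{pure}, $\LL_\CC$ underlies a polarized complex variation, which we may take of weight $0$. Regarded as a real local system, it makes $\LL_\RR^{\oplus2}$ a real variation, polarized by a flat symmetric form $S$. Choose a rational flat symmetric form $S'$ close to $S$. Then $S'=S(A\,\cdot,\cdot)$, where $A$ is flat, self-adjoint and close to $1$. So $S'=S(A^{1/2}\cdot,A^{1/2}\cdot)$. Transporting the Hodge decomposition by $A^{-1/2}$ gives a rational variation polarized by $S'$. It is quasi-unipotent, so it extends to a pure Hodge module \cite[Theorem~3.21]{MS90}.
\end{proof}

\subsection{The mixed case}

For mixed Hodge modules $\cA,\cB$ on a smooth variety, let $H^0(\cB,\cA)$ and $H^1(\cB,\cA)$ be the groups $\Hom$ and $\Ext^1$ of the underlying perverse sheaves. They are objects of the category $\mathrm{MHS}$ of graded polarizable mixed Hodge structures. By adjunction \cite[\S4]{MS90} and the vanishing of $\Ext^2$ in $\mathrm{MHS}$, we have
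\begin{gather}
\Hom(\cB\otimes H,\cA)=\Hom_{\mathrm{MHS}}(H,H^0(\cB,\cA))\qquad(H\in\mathrm{MHS}),\label{h0}\\
0\to\Ext^1_{\mathrm{MHS}}(\QQ,H^0(\cB,\cA))\to\Ext^1(\cB,\cA)\to\Hom_{\mathrm{MHS}}(\QQ,H^1(\cB,\cA))\to0.\label{h1}
\end{gather}
By \eqref{h0}, the evaluation $\cB\otimes H^0(\cB,\cA)\to\cA$ is a morphism of mixed Hodge modules. The first arrow of \eqref{h1} tensors an extension with $\cB$ and pushes it out along the evaluation. By \eqref{h1}, the universal extension of $\cB\otimes H^1(\cB,\cA)$ by $\cA$ lifts to mixed Hodge modules.

Consequently the constructions following Definition~\ref{sat} lift to $\MHM_\La(V)$. Modulo trivial objects, any object can be taken saturated, or else without nonzero trivial quotient of its perverse sheaf. Also, for $i=0,1$ the map
\begin{equation}\label{compare}H^i(\cB,\cA)\to H^i(\Phi\cB,\Phi\cA)\end{equation}
is a morphism of mixed Hodge structures. To see this, apply $\Phi$ to the evaluation and to the universal extension, and use \eqref{h0} and \eqref{h1} on $\La^\circ$.

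\begin{proof}[Proof of Theorem~\ref{main}]
\step1 The functor is faithful, since $\Phi$ is exact and kills only trivial objects. If $\cA$ is saturated, \eqref{compare} is bijective for $i=0$ by \eqref{hom}. So it is an isomorphism in $\mathrm{MHS}$, and the functor is full by \eqref{h0}.

\step2 We show that the image is closed under extensions in $\mathrm{VMHS}^\tw(\La^\circ)$. Let $\VV$ be an extension of $\Phi\cB$ by $\Phi\cA$. Take $\cA$ saturated and $\cB$ without nonzero trivial quotient. By \eqref{ext}, the map \eqref{compare} is injective for $i=1$, and its image contains the Hodge class defined by $\VV$. By strictness the preimage is a Hodge class. By \eqref{h1} it lifts to some $e\in\Ext^1(\cB,\cA)$. Then $[\VV]-\Phi(e)$ lies in the left term of \eqref{h1} for $(\Phi\cB,\Phi\cA)$. Step~1 identifies this with the left term for $(\cB,\cA)$. So we can correct $e$ to obtain $\Phi(e)=[\VV]$.

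\step3 Let $\VV\ne0$ be arbitrary, and choose an irreducible rational local subsystem $L$. By Proposition~\ref{betti} and Lemma~\ref{rational}, there is a pure Hodge module $\cP$ such that $\Phi\cP$ has local system $L^{\oplus2}$. Set $H=H^0(\Phi\cP,\VV)$. The evaluation $\Phi(\cP\otimes H)\to\VV$ has a nonzero image $\VV'$. The local system of its kernel is a sum of copies of $L$, so the evaluation map for the kernel is surjective. We get an exact sequence
\[\Phi(\cP\otimes H')\to\Phi(\cP\otimes H)\to\VV'\to0\]
for some $H'\in\mathrm{MHS}$. By Step~1 and exactness, $\VV'$ is in the image. So is $\VV/\VV'$, by induction on the rank. Step~2 finishes the proof.
\end{proof}

\subsection{Variations with a prescribed discriminant}

Let $B\subset\PP^n$, $n\ge3$, be an irreducible hypersurface $f=0$ of degree $d$ with smooth conormal variety $\La$. For $w\in\{0,1\}$, let $\cS_w$ be the set of isomorphism classes of simple self-dual $\QQ$-perverse sheaves $P$ on $\PP^n$ such that
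\begin{itemize}
\item the characteristic cycle of $P$ is $[T_B^*\PP^n]$ plus a multiple of the zero section;
\item the generic vanishing cycle of $P$ along $B$ has monodromy $(-1)^{w+1}$.
\end{itemize}
If $P$ has full support, which is automatic for $w=0$, then $P=\mathrm{IC}(\LL)$ for a local system $\LL$ on $\PP^n\setminus B$. Its meridians are reflections if $w=0$ and transvections if $w=1$.

\begin{thm}\label{PL}
\begin{enumerate}
\item[\rm(i)] Each $P\in\cS_w$ underlies a pure Hodge module of weight $n+w$. There is a bijection $P\mapsto\Theta$ from $\cS_w$ to the set of line bundles on $\La$ with $\Theta^2\simeq\omega_\La(n+1+w,w)$.
\item[\rm(ii)] If $P=\mathrm{IC}(\LL)$ has full support, then
\[\operatorname{rank}\gr_F^a\LL+\dim\gr_F^a\mathrm{IH}^1(\PP^n,\LL)=\sum_{j=0}^n(-1)^j\binom nj\,h^0\big(\Theta(-a-j,-a)\big).\]
\item[\rm(iii)] Suppose also that a general plane section of $B$ has only nodes and ordinary cusps. Then $\LL$ is defined over $\ZZ$. For $w=0$, its monodromy group is finite if and only if $H^0(\Theta(-2,-1))=0$. In that case it is a Weyl group of type $A$, $D$ or $E$.
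\end{enumerate}
\end{thm}

Integrality rests on the next lemma. Its proof uses the wall-crossing formula of Cecotti--Vafa \cite{CV} along trajectories of constant phase, as in spectral networks \cite{GMN}.

\begin{lem}\label{integral}
Let $C\subset\PP^2$ be an irreducible curve with only nodes and ordinary cusps. Let $\LL$ be an irreducible $\QQ$-local system on $\PP^2\setminus C$ whose meridians are orthogonal reflections, or symplectic transvections, for a nondegenerate flat form. Then $\LL$ is defined over $\ZZ$.
\end{lem}

\begin{proof}
The meridians are conjugate. After scaling the form, each acts by $v\mapsto v-\langle v,\delta\rangle\delta$, with $\delta$ unique up to sign. Choose general affine coordinates $(y,z)$. For $y$ outside a finite set, $C$ meets the $z$-line transversally in points which we call roots. For a path $\gamma$ in this line joining two roots, let $m(\gamma)$ be the pairing along $\gamma$ of their vectors $\delta$. It is defined up to sign. If $\gamma$ is pushed across a third root, which cuts it into $\gamma'$ and $\gamma''$, then
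\begin{equation}\label{wall}m(\gamma)\ \text{changes by}\ \pm m(\gamma')m(\gamma'').\end{equation}

\step1 There is $\varepsilon>0$ such that $m(\gamma)\in\ZZ$ whenever $\gamma$ has diameter less than $\varepsilon$. Indeed, distinct roots move apart as $y\to\infty$. By compactness, such a path lies in a Milnor ball at a point of $C$. The local fundamental group is generated by one meridian, or by two meridians which commute or satisfy the braid relation. These relations force $\langle\delta_1,\delta_2\rangle\in\{0,\pm1,\pm2\}$. All local vectors $\delta$ then lie in the integral lattice $\ZZ\delta_1+\ZZ\delta_2$.

\step2 Let $\Sigma$ be the curve of triples $(y,z,z')$, with $y$ as above and $z,z'$ distinct roots. The function $u=z-z'$ is nonconstant on each component. So for all but finitely many open rays $\ell$ from $0$, the set $u^{-1}(\ell)$ is a finite union of copies of $\ell$. Fix such a ray. Call a point of $u^{-1}(\ell)$ \emph{bad} if $m(\gamma)\notin\ZZ$ for some path $\gamma$ which follows the segment $[z,z']$ with small detours around the intermediate roots.

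Suppose that bad points exist. By Step~1, the infimum of $|u|$ over them is positive. It is attained at a limit $s_0$ of bad points. The proper subsegments at $s_0$ that join two roots have the same direction and are shorter, so they are not bad. By \eqref{wall}, the numbers $m(\gamma)$ for the various detours at $s_0$ agree modulo $\ZZ$, up to sign. The paths at nearby points are deformations of these paths. Hence all points near $s_0$ are bad. Some of them have smaller $|u|$, which is a contradiction.

\step3 For general $y$, it follows that $m$ is integral on all segments. It is then integral on convex arcs, by induction on the number of roots in the convex hull: contract the arc to its chord and apply \eqref{wall} at each root crossed. Let $\delta_1,\dots,\delta_d$ be the vectors attached to parallel half-lines leaving the roots in a general direction. Each $\langle\delta_i,\delta_j\rangle$, $i\neq j$, is computed along a convex arc, so it is an integer. The corresponding meridians generate $\pi_1(\PP^2\setminus C)$. Thus $\sum\ZZ\delta_i$ is invariant, and it spans $\LL$ by irreducibility.
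\end{proof}

\begin{proof}[Proof of Theorem~\ref{PL}]
\step1 Let $K$ be the intermediate extension to $V$ of the pullback of $P$ to $V\setminus0$, shifted to be perverse. By Proposition~\ref{betti}, the map $P\mapsto L=\Phi(K)$ identifies $\cS_w$ with the set of twisted local systems of rank one such that $L^2$ is trivial, the monodromy along $(sx,s^{-1}\xi)$ is $1$, and the monodromy along $(x,s\xi)$ is $(-1)^{w+1}$. In particular, $\cS_w$ is empty or a torsor under $H^1(\La,\pm1)=\mathrm{Pic}(\La)[2]$.

Such an $L$ underlies a variation of Hodge structure, unique up to Tate twist. Apply Theorem~\ref{main} and take the nontrivial simple subquotient. This is a pure Hodge module $\cM$ with perverse sheaf $K$. Its weight is congruent to $n+1+w$ modulo $2$. For full support, this holds because a reflection is not symplectic and a transvection is not orthogonal. Otherwise $w=1$, and $\cM$ is generically of rank one on a cone of dimension $n$. We normalize the weight to be $n+1+w$. By \cite{TS22}, applied on the charts $x_i\ne0$, the module $\cM$ descends to a Hodge module of weight $n+w$ on $\PP^n$.

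\step2 On $\Omega$, the sheaf $G=\gr^FM$ is Cohen--Macaulay of multiplicity one along the smooth variety $\tL$. So it is a line bundle on $\tL$. Set $\Theta=\cG_{0,0}$. By \eqref{twist}, $\cG_{p,\beta}=\Theta(p+\beta,p)$.

Write $S=\CC[x,\xi]$. The polarization and filtered duality \cite[\S2.4]{MS88} give
\[\Ext_S^{n+1}(G,\omega_S)_{p,\beta}\simeq G_{p-w,\,\beta-n-1}.\]
The shifts depend only on the weight and can be checked on $\cO_V$ and its Tate twists. On $\tL$ the left side is $G^{-1}\otimes\omega_{\tL}$, and the invariant part of $\omega_{\tL}$ is $\omega_\La$. Hence $\Theta^2\simeq\omega_\La(n+1+w,w)$.

\step3 We show that $P\mapsto\Theta$ is equivariant. Tensoring $L$ by $\eta\in H^1(\La,\pm1)$ tensors $\cE\otimes M$ by $\eta$. This module has only one lattice with invertible graded pieces, up to shift. Indeed, the order of a section is locally constant. So, given two such lattices, a shift makes $F_0\subset F_0'$ with $\gr^F\to\gr^{F'}$ injective, and then $F=F'$. Therefore $\Theta$ is replaced by $\Theta\otimes\eta(c,c)$ for some $c\in\ZZ$. Comparing squares gives $c=0$.

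It remains to show that $\cS_w\ne\emptyset$ if a square root $\Theta$ exists. Squares of local generators of $\Theta$ give top forms $\omega$ on $\tL$ of bidegree $(n+1+w,w)$. Their ratios have preferred square roots, so the $\epsilon(\omega)$ glue to a twisted local system $L$. On $\La^\circ$ write $\xi=\tau\,df$. The form $\sigma=(dx/df)\wedge d\tau$ is the square of a generator of $N_Z$, and has bidegree $(n+2-2d,1)$. So $\sigma/\omega$ has bidegree $(1-w-2d,1-w)$. Hence $L$ has the monodromies required in Step~1. This proves (i).

\step4 If $P$ has full support, the saturation of $\cM$ is an extension of a constant module by $\cM$. The fibre of this constant module is
\[H^{-n}(V,K)=H^{-n}(V\setminus0,K)=\mathrm{IH}^1(\PP^n,\LL),\]
by the Gysin sequence and $\mathrm{IH}^0(\PP^n,\LL)=0$. Theorem~\ref{window}(ii) with $p=-a$ gives (ii).

\step5 Integrality follows from Lemma~\ref{integral} and the Lefschetz theorem for fundamental groups. Let $w=0$. If the monodromy is finite, the absolutely irreducible variation $\LL$ has type $(0,0)$. Since $M$ has no torsion, $F_{-1}M=0$. By Theorem~\ref{window}(i), $H^0(\Theta(-2,-1))=\gr^F_{-1}M^{-1}=0$.

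Conversely, assume $H^0(\Theta(-2,-1))=0$. Let $p$ be minimal with $F_pM\ne0$, and suppose $p\le-1$. Then $F_pM^\beta=H^0(\Theta(p+\beta,p))=0$ for $\beta=-1,\dots,-n$. By \eqref{loc}, the Hilbert polynomial of $F_pM$ is a multiple of $\binom{\beta+n}n$. So the corresponding sheaf on $\PP^n$ has degree zero. On a general line this sheaf is the extension, with residues in $(-1,0]$, of the smallest Hodge bundle. Such a bundle has positive degree unless it is flat \cite{Pe}. By irreducibility it is all of $\LL$, which contradicts Hodge symmetry in weight $0$.

Thus $\LL$ has type $(0,0)$ and its form is definite. The monodromy group preserves a lattice, so it is finite. It is irreducible and generated by conjugate reflections, so it is a simply laced Weyl group.
\end{proof}

\begin{rem}\label{zariski}
Theorems~\ref{main} and~\ref{PL} fail for $n=2$. Let $B$ be Zariski's sextic with six cusps not on a conic, whose complement has fundamental group $\ZZ/6$. Its conormal variety $\La$ is a smooth curve, and $\omega_\La(3,0)$ has even degree. As in Step~3, we get a twisted local system $L$ of rank one with $w=0$. A simple $K$ with $\Phi(K)=L$ would come from the character sending a meridian to $-1$. Since $-1$ is not a root of the Alexander polynomial $t^2-t+1$ of a cusp, the intermediate extension of this character is the extension by zero. Its characteristic cycle contains the conormal space of each cusp, so $K\notin\Perv_\La(\CC)$.
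\end{rem}

\end{document}
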